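\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an explicit zero-free region]{A short proof of an explicit zero-free region for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06}
\keywords{Dirichlet $L$-functions, zero-free region, Weil's explicit formula}

\begin{abstract}
For $3\le q\le 400\,000$, Kadiri showed that the $L$-function of a primitive character modulo $q$ has no zero with $\Re s\ge 1-1/\big(R\log(q\max(1,|\Im s|))\big)$, where $R=5.60$. We give a short proof, which yields $R=5.5$, by applying Weil's explicit formula to a Gaussian divided by a hyperbolic cosine. Like Kadiri, we rely on the numerical verification of GRH at low height. Every other numerical step can be checked by hand.
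\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following zero-free region.

\begin{thm}\label{main}
Suppose that $3\le q\le 400\,000$ and that $\chi$ is a primitive character whose conductor divides $q$. Then $L(s,\chi)$ has no zero with
\[
\Re s\ge 1-\frac{1}{5.5\,\log\big(q\max(1,|\Im s|)\big)}.
\]
\end{thm}

For conductor $q$ this contains the main theorem of Kadiri \cite[Theorem 1.1]{Kad2}, which has $5.60$ in place of $5.5$. The earlier constant of McCurley \cite{Mc} was $9.646$. Much stronger statements have been announced in 2026: the zero-free half-plane $\Re s>7/8$ \cite{OAI}, and the Generalized Riemann Hypothesis (GRH) itself, by Alp\"oge with Claude. According to the survey \cite{Ban}, the complete written accounts of the latter proof run to several hundred pages. We use neither result.

Kadiri's method, introduced in \cite{Kad1}, combines the smoothing of Heath-Brown \cite{HB} with the differencing of Stechkin \cite{St}, and works at a point inside the critical strip. To reach $5.60$, the proof in \cite{Kad2} starts from McCurley's region and runs four rounds of numerical optimization, with a five-parameter family of weights and a cosine polynomial of degree $16$ from \cite{MT}. Most of its length goes into estimating error terms.

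We keep the outline of that method and change the weight. Let $1-\eta+i\gamma_0$ be a zero, and suppose that the zeros of comparable height lie in $|\Re s-\frac12|\le b$. We use Weil's explicit formula with
\[
f(u)=\frac{e^{-5\eta^2u^2}}{\cosh bu}.
\]
This has three effects.
\begin{itemize}
\item The transform of $f$ has non-negative real part in the strip of half-width $b$, so the zeros there can be discarded. This replaces Stechkin's lemma, and in effect lowers the coefficient of $\log(q\gamma_0)$ from about $0.28$ to $1/4$. The gain lets us use a quartic with small integer coefficients and do without optimization.
\item The transform decays exponentially, so a very crude count disposes of all other zeros.
\item On the imaginary axis the transform is a multiple of a probability density, so Jensen's inequality handles the Gamma factor.
\end{itemize}
The outcome is one inequality, Proposition \ref{key}. We apply it twice, first with $b=\frac12$, so no earlier zero-free region to the left of $\Re s=1$ is needed.

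Dividing by a hyperbolic cosine to obtain positivity in a strip is the device of Odlyzko and Poitou for discriminant bounds; see \cite{Poi,Odl}. The closest work on zero-free regions is that of Bellotti, Trudgian and Yang \cite{BTY}, who obtain the constant $4.896$ for $\zeta(s)$. They single out the equivalent factor $1/(1+e^{-2bu})$ as the ideal replacement for Stechkin's. They then approximate it by a sextic in $e^{-2bu}$ and verify positivity by computer. Our contribution is to use the factor itself, together with a Gaussian, in the two-sided explicit formula, where the error terms almost disappear. Taking $b<\frac12$, and feeding one region back in to obtain a better one, are ideas from \cite{Kad1}.

\section{Known results about the zeros}

For a primitive character $\chi$, let $q_\chi$ be its conductor and put $\fa_\chi=(1-\chi(-1))/2$. We allow $q_\chi=1$, so that $L(s,\chi)=\zeta(s)$. We set $\delta_\chi=1$ in this case and $\delta_\chi=0$ otherwise. Let $Z(\chi)$ be the multiset of zeros $\varrho=\beta+i\gamma$ of $L(s,\chi)$ with $0<\beta<1$. We use the classical facts \cite{Dav} that $L(s,\chi)$ has no zero with $\Re s\ge1$, that $Z(\chi)$ is invariant under $\varrho\mapsto1-\overline\varrho$, and that $Z(\overline\chi)=\overline{Z(\chi)}$. We write $\psi=\Gamma'/\Gamma$.

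\subsection{Verification of GRH at low height}
We need only the following part of the computations of Platt \cite{Pla} (for $q_\chi\ge3$) and of Platt and Trudgian \cite{PT} (for $\zeta$).

\begin{thm}\label{platt}
If $q_\chi\le400\,000$, then every $\varrho\in Z(\chi)$ with $|\gamma|\le200$ has $\beta=\frac12$.
\end{thm}

\subsection{A crude count of the zeros}

\begin{lem}\label{count}
If $q_\chi\le400\,000$, then $\sum_{\varrho\in Z(\chi)}(4+\gamma^2)^{-1}<10$.
\end{lem}

\begin{proof}
Each term is at most $\Re\frac1{2-\varrho}$, and the Hadamard factorization \cite[Chapter 12]{Dav} gives
\[
\sum_{\varrho\in Z(\chi)}\Re\frac1{2-\varrho}
=\frac12\log\frac{q_\chi}{\pi}+\frac12\psi\Big(1+\frac{\fa_\chi}2\Big)+\Re\frac{L'}{L}(2,\chi)+\frac32\delta_\chi
<6+1+1+\frac32.\qedhere
\]
\end{proof}

\section{Setting up the argument}

\subsection{Notation}
Fix $q$ with $3\le q\le400\,000$, and let $\ZZ$ be the union of the sets $Z(\chi)$ over all primitive $\chi$ with $q_\chi\mid q$. Fix one such $\chi$, a zero $\varrho_0=\beta_0+i\gamma_0\in Z(\chi)$, and a number $\omega\in[0,1]$. Put
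\[
\eta=1-\beta_0,\qquad \LL=\log(q\gamma_0),\qquad b=\tfrac12-\omega\eta .
\]
Except in Section \ref{comp}, where they are verified, the following are standing assumptions:
\begin{equation}\label{hyp}
\gamma_0>200,\qquad \eta\le\tfrac1{10},\qquad
\beta\le1-\omega\eta\ \text{ for all }\varrho\in\ZZ\text{ with }|\gamma|\le5\gamma_0 .
\end{equation}
The last condition is automatic when $\omega=0$. Our cosine polynomial is
\[
P(\theta)=\sum_{k=0}^4a_k\cos k\theta=2(3+5\cos\theta+2\cos2\theta)^2\ge0,
\qquad (a_0,\dots,a_4)=(47,80,49,20,4).
\]
It equals $2(1+\cos\theta)^2(1+4\cos\theta)^2$, and is a rounded form of the quartic in \cite{St}. Note that $a_1+\dots+a_4=153$.

\subsection{The weight}
Define
\[
f(u)=\frac{e^{-5\eta^2u^2}}{\cosh bu},\qquad
F(z)=\int_{-\infty}^{\infty}f(u)e^{zu}\,du,\qquad
M=F(\tfrac12),\qquad
I(y)=\int_0^\infty e^{yv-5v^2}\,dv .
\]
The function $F$ is even and entire, and it is real on both axes.

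\begin{lem}\label{weight}
The following hold.
\begin{enumerate}
\item[(i)] $|F(z)|\le2Me^{-|\Im z|}$ for $|\Re z|\le\frac12$.
\item[(ii)] $\Re F(z)\ge0$ for $|\Re z|\le b$.
\item[(iii)] $\eta M\le2I(\omega)$ and $\eta F(\frac12-\eta)\ge2I(\omega-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $0<b\le\frac12$, the function $f$ is holomorphic in $|\Im u|\le1$. For real $u$ we have $|\cosh b(u\pm i)|\ge\cos b\,\cosh bu$, and hence
\[
|f(u\pm i)|\le \frac{e^{5\eta^2}}{\cos b}f(u)\le2f(u).
\]
Let $z=x+iy$ and move the line of integration to $\Im u=\pm1$, with the sign of $y$. This gives $|F(z)|\le2e^{-|y|}F(x)$. Finally, $F(x)=2\int_0^\infty f(u)\cosh xu\,du\le M$ for $|x|\le\frac12$.

(ii) As $f$ is even,
\[
\Re F(\pm b+iy)=\int_{-\infty}^\infty f(u)\cosh bu\,\cos yu\,du=\int_{-\infty}^\infty e^{-5\eta^2u^2}\cos yu\,du>0 .
\]
By (i), the harmonic function $\Re F$ tends to $0$ at infinity in the strip $|\Re z|\le b$. The minimum principle gives the claim.

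(iii) For $u\ge0$, the ratio
\[
\frac{\cosh xu}{\cosh bu}=e^{(x-b)u}\,\frac{1+e^{-2xu}}{1+e^{-2bu}}
\]
is at most $e^{(x-b)u}$ if $x\ge b$, and at least $e^{(x-b)u}$ if $x\le b$. Take $x=\frac12$ and $x=\frac12-\eta$ in $F(x)=2\int_0^\infty f(u)\cosh xu\,du$, and substitute $v=\eta u$.
\end{proof}

\subsection{The explicit formula}
The next statement is Weil's explicit formula (see \cite[Theorem 12.13]{MV}) for the test function $f(u)e^{-itu}$. Its derivation in this normalization is recalled in Section \ref{weilproof}.

\begin{prop}\label{weil}
For every primitive character $\chi$ and every real $t$,
\begin{equation}\label{ef}
2\sum_{n\ge1}\frac{\Lambda(n)f(\log n)}{\sqrt n}\Re\frac{\chi(n)}{n^{it}}
=2\delta_\chi\Re F(\tfrac12+it)-\sum_{\varrho\in Z(\chi)}\Re F(\varrho-\tfrac12-it)+G(t,\chi),
\end{equation}
where
\[
G(t,\chi)=\log\frac{q_\chi}{\pi}+\frac1{2\pi}\int_{-\infty}^\infty F(iv)\,\Re\psi\Big(\frac{\frac12+\fa_\chi+i(t+v)}2\Big)\,dv .
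\]
\end{prop}

\subsection{The basic inequality}
Let $\chi_k$ be the primitive character inducing $\chi^k$. Its conductor divides $q$; moreover $\chi_1=\chi$, and $\chi_0$ has conductor $1$. The next lemma, proved in Section \ref{ramproof}, shows that passing to primitive characters costs nothing.

\begin{lem}\label{ram}
For every prime power $n$ we have $\sum_{k=0}^4a_k\Re\big(\chi_k(n)n^{-ik\gamma_0}\big)\ge0$.
\end{lem}

Apply \eqref{ef} to $\chi_k$ at $t=k\gamma_0$, multiply by $a_k$, and sum over $k$. Since $f>0$, Lemma \ref{ram} gives
\begin{equation}\label{pos}
0\le\EE_1-\EE_2+\EE_3,
\end{equation}
where
\begin{gather*}
\EE_1=2\sum_{k=0}^4a_k\delta_{\chi_k}\Re F(\tfrac12+ik\gamma_0),\qquad
\EE_2=\sum_{k=0}^4a_k\sum_{\varrho\in Z(\chi_k)}\Re F(\varrho-\tfrac12-ik\gamma_0),\\
\EE_3=\sum_{k=0}^4a_kG(k\gamma_0,\chi_k).
\end{gather*}

\section{Proof of the zero-free region}

\subsection{Combining the three terms}
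Lemmas \ref{E1}, \ref{E2} and \ref{E3} below state that
\[
\EE_1\le94.001M,\qquad \EE_2\ge160F(\tfrac12-\eta)-0.001M,\qquad \EE_3\le153\LL .
\]
So \eqref{pos} gives $153\LL\ge160F(\frac12-\eta)-94.002M$. Multiplying by $\eta$ and using Lemma \ref{weight}(iii), we obtain the following.

\begin{prop}\label{key}
If \eqref{hyp} holds, then
\[
153\,\eta\LL\ge K(\omega):=320\,I(\omega-1)-188.01\,I(\omega).
\]
\end{prop}

\subsection{Computing the constant}\label{comp}
Let $J=I(0)=\sqrt{\pi/20}$, so that $0.3963<J<0.3964$. Completing the square,
\[
I(y)=e^{y^2/20}\Big(J+\int_0^{y/10}e^{-5w^2}dw\Big).
\]
Thus $e^{y^2/20}(J+y/10)$ is an upper bound for $I(y)$ if $y\ge0$, and a lower bound if $y\le0$. In particular
\[
I(-1)>1.05\cdot0.2963>0.3111,\quad
I(-0.3)>1.0045\cdot0.3663>0.3679,\quad
I(0.7)<1.025\cdot0.4664<0.4781 .
\]
It follows that
\begin{equation}\label{Kval}
K(0)>25>\frac{153}{6.2},\qquad K(0.7)>27.84>\frac{153}{5.5}.
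\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $\varrho\in\ZZ$ put $\lambda(\varrho)=(1-\beta)\log(q\max(1,|\gamma|))$. The region in the theorem lies in $\Re s>\frac56$, and there are no zeros with $\Re s\ge1$. It therefore suffices to show that $\lambda(\varrho)>1/5.5$ for all $\varrho\in\ZZ$.

Let $\varrho_0\in\ZZ$ be any zero with $\lambda(\varrho_0)\le1/5.5$. Then $\beta_0>\frac56$, so $|\gamma_0|>200$ by Theorem \ref{platt}. As $\ZZ$ is closed under conjugation, we may take $\gamma_0>200$. Then $\LL>\log600>6.39$ and $\eta\le1/(5.5\LL)<\frac1{10}$.

Now \eqref{hyp} holds with $\omega=0$, so Proposition \ref{key} and \eqref{Kval} give $\lambda(\varrho_0)=\eta\LL>1/6.2$. Since $\varrho_0$ was arbitrary, we conclude that $\lambda(\varrho)>1/6.2$ for \emph{every} $\varrho\in\ZZ$.

Because $\log5<0.26\LL$, every $\varrho\in\ZZ$ with $|\gamma|\le5\gamma_0$ therefore satisfies
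\[
1-\beta>\frac1{6.2(\LL+\log5)}>\frac1{6.2\cdot1.26\,\LL}>\frac{0.7}{5.5\,\LL}\ge0.7\eta .
\]
So \eqref{hyp} also holds with $\omega=0.7$. Proposition \ref{key} and \eqref{Kval} now give $\lambda(\varrho_0)>1/5.5$, a contradiction.
\end{proof}

\section{Details of the three estimates}

\subsection{The polar term $\EE_1$}

\begin{lem}\label{E1}
We have $\EE_1\le94.001M$.
\end{lem}

\begin{proof}
The term $k=0$ equals $94M$. By Lemma \ref{weight}(i), the others contribute at most $4\cdot153\,e^{-200}M$.
\end{proof}

\subsection{The sum over the zeros $\EE_2$}

\begin{lem}\label{E2}
We have $\EE_2\ge160F(\frac12-\eta)-0.001M$.
\end{lem}

\begin{proof}
Let $\varrho\in Z(\chi_k)$. Suppose first that $|\gamma|\le5\gamma_0$. Applying \eqref{hyp} to $\varrho$ and to $1-\overline\varrho$ gives $|\beta-\frac12|\le b$, so the term of $\varrho$ is non-negative by Lemma \ref{weight}(ii). Among these terms we keep only those with $k=1$ and $\varrho\in\{\varrho_0,1-\overline{\varrho_0}\}$. The two zeros are distinct, and together they contribute $2a_1F(\frac12-\eta)$.

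Suppose next that $|\gamma|>5\gamma_0$. Then $|\gamma|>1000$ and $|\gamma-k\gamma_0|>|\gamma|/5$, so Lemma \ref{weight}(i) gives
\[
|F(\varrho-\tfrac12-ik\gamma_0)|\le2Me^{-|\gamma|/5}\le\frac{10^{-10}M}{4+\gamma^2}.
\]
By Lemma \ref{count}, these zeros contribute at most $200\cdot10^{-9}M$ in absolute value.
\end{proof}

\subsection{The Gamma term $\EE_3$}

\begin{lem}\label{E3}
We have $\EE_3\le153\LL$.
\end{lem}

\begin{proof}
We first recall why $\Re\psi(z)\le\log|z|$ for $\Re z\ge\frac12$. Euler--Maclaurin summation gives
\[
\psi(z)=\log z-\frac1{2z}+\int_0^\infty\frac{\{u\}^2-\{u\}}{(u+z)^3}\,du .
\]
The integral has modulus at most $\frac14\int_0^\infty(u^2+|z|^2)^{-3/2}du=1/(4|z|^2)$, and this is at most $\Re\frac1{2z}$.

For $\Re z>0$ it follows that $\Re\psi(z)=\Re\psi(z+1)-\Re\frac1z\le\log|z+1|$. Hence, for $\fa\in\{0,1\}$ and real $y$,
\[
\Re\psi\Big(\frac{\frac12+\fa+iy}2\Big)\le\frac12\log\frac{y^2+49/4}{4}.
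\]
By Lemma \ref{weight}(ii) and Fourier inversion, $F(iv)\,dv/2\pi$ is an even non-negative measure. It has mass $f(0)=1$ and second moment $-f''(0)=10\eta^2+b^2\le0.35$. Since the logarithm is concave, Jensen's inequality gives
\[
G(t,\chi_k)\le\log\frac{q_{\chi_k}}{\pi}+\frac12\log\frac{t^2+0.35+49/4}{4}\le\log\frac{q_{\chi_k}\sqrt{t^2+13}}{2\pi}.
\]
For $k=0$ and $t=0$ the right side is negative. For $1\le k\le4$ and $t=k\gamma_0$ it is at most $\LL$, because $q_{\chi_k}\le q$ and $\sqrt{16\gamma_0^2+13}<2\pi\gamma_0$.
\end{proof}

\section{Complementary proofs}

\subsection{The explicit formula}\label{weilproof}
We recall the standard proof of Proposition \ref{weil}. Let
\[
\xi(s,\chi)=(q_\chi/\pi)^{s/2}\,\Gamma\big((s+\fa_\chi)/2\big)L(s,\chi),
\]
so that $\frac{\xi'}{\xi}(s,\chi)=-\frac{\xi'}{\xi}(1-s,\overline\chi)$. Since $f(u)e^{xu}$ is a Schwartz function for every real $x$, the function $F$ decays rapidly in vertical strips. Integrate $\frac{\xi'}{\xi}(s,\chi)F(s-\frac12-it)$ around the rectangle $-1\le\Re s\le2$, $|\Im s|\le T$, and let $T\to\infty$ through heights at which $\xi'/\xi\ll\log^2T$. The functional equation shows that the two vertical sides give conjugate contributions, so
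\[
\sum_{\varrho\in Z(\chi)}F(\varrho-\tfrac12-it)-2\delta_\chi\Re F(\tfrac12+it)
=2\Re\frac1{2\pi i}\int_{(2)}\frac{\xi'}{\xi}(s,\chi)F(s-\tfrac12-it)\,ds .
\]
By Fourier inversion, $\frac1{2\pi i}\int_{(2)}n^{-s}F(s-\frac12-it)\,ds=n^{-1/2-it}f(\log n)$. So the Dirichlet series of $L'/L$ contributes the negative of the left side of \eqref{ef}. The rest of $\xi'/\xi$, integrated along $\Re s=\frac12$ instead, contributes $G(t,\chi)$. \qed

\subsection{Imprimitive powers of $\chi$}\label{ramproof}
We prove Lemma \ref{ram}, which is a variant of the familiar positivity of Dedekind zeta coefficients at ramified primes. Let $n$ be a power of $p$. Write $\chi=\chi'\chi''$, where the modulus of $\chi'$ is a power of $p$ (possibly $1$) and the modulus of $\chi''$ is prime to $p$. Let $d$ be the order of $\chi'$.

If $d\nmid k$, then $p$ divides the conductor of $\chi_k$, so $\chi_k(n)=0$. If $d\mid k$, then $\chi_k$ is the primitive character inducing $(\chi'')^k$, so $\chi_k(n)=\chi''(n)^k$. Writing $\chi''(n)n^{-i\gamma_0}=e^{i\theta}$, we obtain
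\[
\sum_{k=0}^4a_k\Re\big(\chi_k(n)n^{-ik\gamma_0}\big)
=\sum_{\substack{0\le k\le4\\ d\mid k}}a_k\cos k\theta
=\frac1d\sum_{j=0}^{d-1}P\Big(\theta+\frac{2\pi j}{d}\Big)\ge0 .
\]
This completes the proof. \qed

\end{document}
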